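\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Deg}{\operatorname{Deg}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\numberwithin{equation}{section}

\title[Gradient estimates and a maximum principle]{Gradient estimates, Bakry-\'Emery curvature and a maximum principle for unbounded graph Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Keller and M\"unch which characterizes Bakry-\'Emery curvature bounds by gradient estimates on graphs satisfying an ellipticity condition. Their Green's formula and product rule are replaced by a maximum principle for summable functions, which follows from Gronwall's lemma. As an application, we obtain the same characterization for all locally finite graphs with non-degenerate measure, without assuming completeness.
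\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

Since the work of Bakry and \'Emery \cite{BE}, lower Ricci curvature bounds have been expressed by an inequality for the Laplacian, and equivalently by gradient estimates for the heat semigroup, see \cite{BGL}. The curvature condition was carried over to graphs in \cite{Sch,LY}. There the equivalence is a direct computation as long as the Laplacian is bounded. For unbounded Laplacians one has to control what happens at infinity.

Keller and M\"unch \cite{KM} achieved this for locally finite graphs $b$ over a discrete measure space $(X,m)$ under the \emph{ellipticity condition}: for some $C>0$,
\begin{equation}\tag{EC}
b(x,y)\le C\,m(x)m(y),\qquad x,y\in X.
\end{equation}
The purpose of this article is to give a simpler proof of their main theorem. The notation is explained in Section~\ref{s:setup}.

\begin{theorem}[{\cite[Theorem~1.1]{KM}}]\label{thm:main}
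Suppose that the locally finite graph $b$ over $(X,m)$ satisfies $\mathrm{(EC)}$, and let $K\in\R$ and $n>0$. The following five statements are equivalent, where each inequality is required for all $f\in C_c^+(X)$ and $t\ge0$:
\begin{align*}
\mathrm{(i)}\quad& CD(-K,n),\\
\mathrm{(ii)}\quad& \Gamma(P_tf)\le e^{2Kt}P_t\Gamma(f)-\frac2n\int_0^te^{2Ks}P_s\big((P_{t-s}\Delta f)^2\big)\,ds,\\
\mathrm{(iii)}\quad& \Gamma(P_tf)\le e^{2Kt}P_t\Gamma(f)-\frac{e^{2Kt}-1}{Kn}(P_t\Delta f)^2,\\
\mathrm{(iv)}\quad& P_t(f^2)-(P_tf)^2\le\frac{e^{2Kt}-1}{K}P_t\Gamma(f)-\frac{e^{2Kt}-1-2Kt}{K^2n}(P_t\Delta f)^2,\\
\mathrm{(v)}\quad& P_t(f^2)-(P_tf)^2\ge\frac{1-e^{-2Kt}}{K}\Gamma(P_tf)+\frac{e^{-2Kt}-1+2Kt}{K^2n}(P_t\Delta f)^2.
\end{align*}
For $K=0$, the coefficients are understood as their limits as $K\to0$.
\end{theorem}

The proof also covers $n=\infty$, and it yields (ii)--(v) for finitely supported $f$ of arbitrary sign.

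We compare our argument with the earlier ones. Bounded Laplacians were treated by Lin and Liu \cite{LL}. Hua and Lin \cite{HL} and Gong and Lin \cite{GL} treated complete graphs whose measure is non-degenerate, that is, $\inf m>0$. Further estimates under (EC) are given in \cite{LL2}. The proofs for unbounded Laplacians that we know of rest on the interpolation $s\mapsto P_s\Gamma(P_{t-s}f)$. At each vertex this is an infinite sum, which has to be differentiated and then summed by parts. In \cite{KM}, the first step is a product rule, based on summable majorants for $\Gamma(P_sf)$ and for its time derivative. The second step is a Green's formula for summable functions.

Our proof needs neither step. We differentiate only at single vertices, and we never sum by parts. The idea is that (EC) makes the Laplacian bounded on every set of finite measure, while the set where a summable function exceeds $\eps>0$ always has finite measure. On this set the usual Gronwall argument for bounded Laplacians applies, and it gives a maximum principle. All four gradient estimates then come from a single family of subsolutions of the heat equation.

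Several ingredients are not new. That $e^{-2Kt}\Gamma(P_tf)$ is a subsolution was noted on graphs in \cite[Lemma~4.3]{HL}. Applying a maximum principle to a combination of a squared solution and its squared gradient is Bernstein's classical method, and time dependent weights are familiar in the $\Gamma$-calculus, see e.g.\ \cite{BG}. The return from the estimates to (i) is the usual Taylor expansion, as in \cite{KM}. For the related question of accretivity of graph Laplacians, see \cite{BKSW}. Our contribution is the level set argument of Proposition~\ref{p:max} and the reduction of the theorem to it.

Section~\ref{s:setup} fixes the notation and recalls general properties of the heat semigroup. Section~\ref{s:max} contains the maximum principle, and Section~\ref{s:proof} the proof of Theorem~\ref{thm:main}. In Section~\ref{s:appl}, which is not needed for that proof, we show that the argument also applies to bounded Laplacians and to non-degenerate measures.

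\section{Setup and notations}\label{s:setup}

Throughout, $X$ is a countable set and $m:X\to(0,\infty)$ is regarded as a measure. A \emph{locally finite graph} over $(X,m)$ is a symmetric map $b:X\times X\to[0,\infty)$ such that $b(x,x)=0$ and $b(x,\cdot)$ has finite support for every $x$. We write $C(X)$ for the real functions on $X$, $C_c(X)$ for those of finite support, and $C_c^+(X)$ for the non-negative ones among the latter. The norm of $\ell^p=\ell^p(X,m)$ is $\|\cdot\|_p$. For $f,g\in C(X)$, let
\[
\Delta f(x)=\frac1{m(x)}\sum_{y\in X}b(x,y)(f(y)-f(x)),
\]
and
\[
\Gamma_0(f,g)=fg,\qquad
2\Gamma_{k+1}(f,g)=\Delta\Gamma_k(f,g)-\Gamma_k(f,\Delta g)-\Gamma_k(\Delta f,g).
\]
We abbreviate $\Gamma_k(f)=\Gamma_k(f,f)$ and $\Gamma=\Gamma_1$, so that
\[
\Gamma(f)(x)=\frac1{2m(x)}\sum_{y\in X}b(x,y)(f(y)-f(x))^2.
\]
The condition $CD(-K,n)$ means that
\[
R(f):=\Gamma_2(f)+K\Gamma(f)-\frac1n(\Delta f)^2\ge0,\qquad f\in C(X).
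\]

Let $L$ be the Friedrichs extension of $-\Delta|_{C_c(X)}$ in $\ell^2$, and let $P_t=e^{-tL}$. We take two standard facts from the literature, see \cite{KL,KLW}. They hold on every locally finite graph.
\begin{itemize}
\item[(a)] $L=-\Delta$ on $D(L)$, and $\|\Gamma(g)\|_1=\|L^{1/2}g\|_2^2$ for $g\in D(L^{1/2})$.
\item[(b)] $P_t$ extends to a positivity preserving contraction semigroup on $\ell^p$ for $1\le p\le\infty$, which is strongly continuous for $p<\infty$.
\end{itemize}

We record their consequences. For $f\in C_c(X)$, we have $\Delta f\in C_c(X)$ and $\partial_tP_tf=\Delta P_tf=P_t\Delta f$. In particular, $t\mapsto P_tf(x)$ is smooth on $[0,\infty)$. As $C_c(X)$ is dense in $\ell^1$ and $h\mapsto\Delta h(x)$ is a bounded functional on $\ell^1$, we get at every vertex
\begin{equation}\label{e:heat}
P_th=h+\int_0^t\Delta P_\tau h\,d\tau,\qquad h\in\ell^1.
\end{equation}
Next, for $f\in C_c(X)$ and $k=0,1$,
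\begin{equation}\label{e:cont}
t\mapsto\Gamma_k(P_tf)\ \text{ is continuous from $[0,\infty)$ to $\ell^1$.}
\end{equation}
Indeed, $L^{k/2}P_tf=P_tL^{k/2}f$ is continuous in $\ell^2$, and (a) and the Cauchy-Schwarz inequality give, for $g,h\in D(L^{1/2})$,
\[
\|\Gamma_k(g)-\Gamma_k(h)\|_1=\|\Gamma_k(g-h,g+h)\|_1\le\|L^{k/2}(g-h)\|_2\,\|L^{k/2}(g+h)\|_2.
\]
Finally, $P_t1\le1$ implies $(P_th)^2\le P_t(h^2)$ for bounded $h$. Hence
\begin{equation}\label{e:jensen}
(P_t\Delta f)^2\le P_{t-s}\big((P_s\Delta f)^2\big),\qquad f\in C_c(X),\ 0\le s\le t.
\end{equation}

\section{A maximum principle}\label{s:max}

Fix $t>0$. We call a continuous map $w:[0,t]\to\ell^1$ \emph{admissible} if $s\mapsto w_s(x)$ is continuously differentiable for every $x\in X$. The derivative $\partial_sw_s$ is taken at each vertex separately. No summability is asked of $\partial_sw_s$ or of $\Delta w_s$.

\begin{proposition}[Maximum principle]\label{p:max}
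Assume $\mathrm{(EC)}$. If $w$ is admissible, $\partial_sw_s\le\Delta w_s$ on $[0,t]$ and $w_0\le0$, then $w_s\le0$ for all $s\in[0,t]$.
\end{proposition}

\begin{proof}
Let $\eps>0$ and put $v_s=(w_s-\eps)_+$ and $S_s=\{x\in X\mid w_s(x)>\eps\}$. For $x\in S_s$ and $y\in X$, we have $w_s(y)-w_s(x)\le v_s(y)$. Therefore,
\[
m(x)\,\partial_sw_s(x)\le m(x)\,\Delta w_s(x)\le\sum_{y\in S_s}b(x,y)v_s(y),\qquad x\in S_s.
\]
The Lipschitz function $s\mapsto v_s(x)$ vanishes at $0$ and has derivative $1_{S_s}(x)\,\partial_sw_s(x)$ almost everywhere. Integrating in time and then summing over $x$, we obtain by Tonelli's theorem
\begin{equation}\label{e:gronwall}
\|v_\tau\|_1\le\int_0^\tau\sum_{x,y\in S_s}b(x,y)v_s(y)\,ds,\qquad 0\le\tau\le t.
\end{equation}
By (EC), the integrand is at most $C\,m(S_s)\|v_s\|_1$, and $m(S_s)\le\eps^{-1}\max_{r\in[0,t]}\|w_r\|_1$. Since $s\mapsto\|v_s\|_1$ is continuous, Gronwall's lemma gives $v=0$. So $w\le\eps$ for every $\eps>0$.
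\end{proof}

A source term is included by Duhamel's formula.

\begin{corollary}\label{c:comp}
Assume $\mathrm{(EC)}$. If $F$ is admissible, $g:[0,t]\to\ell^1$ is continuous and $(\Delta-\partial_s)F_s\ge g_s$ on $[0,t]$, then
\[
F_t+\int_0^tP_{t-s}g_s\,ds\le P_tF_0.
\]
\end{corollary}

\begin{proof}
By (b), the function $G_s=P_sF_0-\int_0^sP_{s-r}g_r\,dr$ is continuous in $\ell^1$. Insert \eqref{e:heat} in both terms and exchange the two integrals, whose integrand is continuous at each vertex. This gives $G_s=F_0+\int_0^s(\Delta G_\tau-g_\tau)\,d\tau$. Thus $G$ is admissible, $G_0=F_0$ and $(\Delta-\partial_s)G_s=g_s$. Now apply Proposition~\ref{p:max} to $w=F-G$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

The estimates (ii)--(v) are all contained in the following inequality.

\begin{lemma}\label{l:main}
Assume $\mathrm{(EC)}$ and $CD(-K,n)$. Let $\alpha\in\R$, and let $a:[0,t]\to[0,\infty)$ solve $a'+2Ka=2\alpha$. Then, for $f\in C_c(X)$,
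\[
\alpha(P_tf)^2+a(t)\Gamma(P_tf)+\frac2n\int_0^ta(s)P_{t-s}\big((P_s\Delta f)^2\big)\,ds\le\alpha P_t(f^2)+a(0)P_t\Gamma(f).
\]
\end{lemma}

\begin{proof}
Let $u_s=P_sf$ and
\[
F_s=\alpha u_s^2+a(s)\Gamma(u_s),\qquad g_s=\frac2n\,a(s)(P_s\Delta f)^2.
\]
By \eqref{e:cont}, applied to $f$ and to $\Delta f$, both are continuous in $\ell^1$. At each vertex, $\Gamma_k(u_s)$ is a finite sum of smooth functions of $s$. So $F$ is admissible, and the definition of $\Gamma_{k+1}$ reads
\begin{equation}\label{e:bochner}
(\Delta-\partial_s)\Gamma_k(u_s)=2\Gamma_{k+1}(u_s).
\end{equation}
Consequently,
\[
(\Delta-\partial_s)F_s=(2\alpha-a')\Gamma(u_s)+2a\Gamma_2(u_s)=2a\big(K\Gamma(u_s)+\Gamma_2(u_s)\big)\ge g_s,
\]
and the claim is Corollary~\ref{c:comp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) $\Longrightarrow$ (ii), (iv), (v). The case $t=0$ is trivial. For $t>0$, we use Lemma~\ref{l:main} with the three choices
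\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
\alpha & a(s) & 2\int_0^ta(s)\,ds\\ \hline
0 & e^{2K(t-s)} & (e^{2Kt}-1)/K\\
-1 & (e^{2K(t-s)}-1)/K & (e^{2Kt}-1-2Kt)/K^2\\
1 & (1-e^{-2Ks})/K & (e^{-2Kt}-1+2Kt)/K^2
\end{array}
\]
where $a(s)=1$, $2(t-s)$ and $2s$, respectively, if $K=0$. In each row, $a\ge0$ and $a'+2Ka=2\alpha$. The first row gives (ii) after the substitution $s\mapsto t-s$. Bounding the integrand from below by \eqref{e:jensen}, we get (iv) from the second row and (v) from the third.

(ii) $\Longrightarrow$ (iii). This is \eqref{e:jensen} again.

Each of (iii), (iv), (v) implies (i). Let $f\in C_c^+(X)$ and $V_t=P_t(f^2)-(P_tf)^2$. Then $V_0=0$, and $\partial_tV_t=\Delta V_t+2\Gamma(P_tf)$ by \eqref{e:bochner}. Hence, at each vertex and as $t\downarrow0$,
\begin{align*}
V_t&=2t\Gamma(f)+t^2\big(\Delta\Gamma(f)+2\Gamma(f,\Delta f)\big)+O(t^3),\\
P_t\Gamma(f)&=\Gamma(f)+t\Delta\Gamma(f)+O(t^2),\\
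\Gamma(P_tf)&=\Gamma(f)+2t\Gamma(f,\Delta f)+O(t^2),
\end{align*}
and $P_t\Delta f=\Delta f+O(t)$. Insert these expansions and use $2\Gamma_2(f)=\Delta\Gamma(f)-2\Gamma(f,\Delta f)$. The larger side minus the smaller side becomes
\[
2tR(f)+O(t^2)\ \text{ in (iii)},\qquad 2t^2R(f)+O(t^3)\ \text{ in (iv) and in (v)}.
\]
So each of the three statements forces $R(f)\ge0$ for $f\in C_c^+(X)$.

Now let $f\in C(X)$ and $x\in X$ be arbitrary. The number $R(f)(x)$ depends only on the values of $f$ on the finite set $B$ of vertices at most two edges away from $x$, and it does not change when a constant is added to $f$. For large $c$, we have $(f+c)1_B\in C_c^+(X)$, and thus $R(f)(x)=R((f+c)1_B)(x)\ge0$.
\end{proof}

\section{Bounded degree and non-degenerate measure}\label{s:appl}

Ellipticity was used only once, to estimate the integrand in \eqref{e:gronwall}. For this it suffices that the Laplacian is uniformly bounded on sets of small measure. More precisely, consider the condition that there are $C,\delta>0$ with
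\begin{equation}\tag{B}
\sum_{y\in S}b(x,y)\le C\,m(x)\qquad\text{whenever } x\in S\subseteq X\text{ and } m(S)\le\delta.
\end{equation}
Ellipticity implies (B) with $\delta=1$. So does boundedness of the degree $\Deg(x)=\frac1{m(x)}\sum_yb(x,y)$. If $\inf m>0$, then (B) holds trivially for $\delta<\inf m$. Thus (B) includes the settings of \cite{LL}, of \cite{HL,GL} and of \cite{KM}.

\begin{theorem}
Theorem~\ref{thm:main} remains true with $\mathrm{(B)}$ in place of $\mathrm{(EC)}$. In particular, it holds for every locally finite graph with $\inf m>0$, whether or not the graph is complete.
\end{theorem}

\begin{proof}
We keep the notation from the proof of Proposition~\ref{p:max}. The set $\{w_s\mid s\in[0,t]\}$ is compact in $\ell^1$, so there is a finite $W\subseteq X$ with $\|w_s1_{X\setminus W}\|_1\le\delta\eps$ for all $s$. Hence $m(S_s\setminus W)\le\delta$. Let $W'$ be the finite set consisting of $W$ and its neighbors, and choose $C'\ge C$ with $\Deg\le C'$ on $W'$. Then
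\[
\sum_{x\in S_s}b(x,y)\le C'm(y),\qquad y\in S_s.
\]
This is clear for $y\in W'$. For $y\notin W'$, only vertices $x\in S_s\setminus W$ contribute, and (B) applies to this set. So the integrand in \eqref{e:gronwall} is at most $C'\|v_s\|_1$, and Gronwall's lemma again gives $v=0$. The rest of Sections~\ref{s:max} and~\ref{s:proof} is unchanged.
\end{proof}

\begin{thebibliography}{BKSW26}

\bibitem[BE85]{BE}
D.~Bakry and M.~\'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985, 177--206.

\bibitem[BG11]{BG}
F.~Baudoin and N.~Garofalo, \emph{Perelman's entropy and doubling property on Riemannian manifolds}, J. Geom. Anal. 21 (2011), 1119--1131.

\bibitem[BGL14]{BGL}
D.~Bakry, I.~Gentil and M.~Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Grundlehren Math. Wiss. 348, Springer, 2014.

\bibitem[BKSW26]{BKSW}
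D.~Bianchi, M.~Keller, A.~G.~Setti and R.~K.~Wojciechowski, \emph{On the accretivity and m-accretivity of Laplacians and porous medium-type operators on graphs}, arXiv:2607.09625.

\bibitem[GL17]{GL}
C.~Gong and Y.~Lin, \emph{Equivalent properties for CD inequalities on graphs with unbounded Laplacians}, Chin. Ann. Math. Ser. B 38 (2017), 1059--1070.

\bibitem[HL17]{HL}
B.~Hua and Y.~Lin, \emph{Stochastic completeness for graphs with curvature dimension conditions}, Adv. Math. 306 (2017), 279--302. Numbering as in arXiv:1504.00080.

\bibitem[KL12]{KL}
M.~Keller and D.~Lenz, \emph{Dirichlet forms and stochastic completeness of graphs and subgraphs}, J. Reine Angew. Math. 666 (2012), 189--223.

\bibitem[KLW21]{KLW}
M.~Keller, D.~Lenz and R.~K.~Wojciechowski, \emph{Graphs and discrete Dirichlet spaces}, Grundlehren Math. Wiss. 358, Springer, 2021.

\bibitem[KM18]{KM}
M.~Keller and F.~M\"unch, \emph{Gradient estimates, Bakry-Emery Ricci curvature and ellipticity for unbounded graph Laplacians}, arXiv:1807.10181.

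\bibitem[LL15]{LL}
Y.~Lin and S.~Liu, \emph{Equivalent properties of CD inequality on graph}, arXiv:1512.02677.

\bibitem[LL25]{LL2}
Y.~Lin and S.~Liu, \emph{Gradient estimates for unbounded Laplacians with ellipticity condition on graphs}, J. Math. Anal. Appl. 543 (2025), article 128996.

\bibitem[LY10]{LY}
Y.~Lin and S.-T.~Yau, \emph{Ricci curvature and eigenvalue estimate on locally finite graphs}, Math. Res. Lett. 17 (2010), 343--356.

\bibitem[Sch98]{Sch}
M.~Schmuckenschl\"ager, \emph{Curvature of nonlocal Markov generators}, Convex geometric analysis, Math. Sci. Res. Inst. Publ. 34, Cambridge Univ. Press, 1998, 189--197.

\end{thebibliography}

\end{document}
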